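\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title[The maximum of the Discrete Gaussian model]{A short proof of two-point concentration for the maximum of the Discrete Gaussian model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubetzky, Martinelli and Sly proved that the maximum of the low temperature Discrete Gaussian model on an $L\times L$ box typically takes one of two values $M,M+1$, where $M\sim\sqrt{(2\pi\beta)^{-1}\log L\log\log L}$. We give a short proof, valid for all $\beta\geq3$, whose only outside input is the FKG--Holley inequality. The sharp large deviation rate at a site comes from a single Peierls sum, in which each dual edge is weighted by the angle it subtends at that site. Neither discrete potential theory nor decay of correlations is needed. The same tools give the height of the surface above a floor, and its maximum.
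\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\Z^2$ be finite and let $\beta>0$. The \emph{Discrete Gaussian} (DG) model on $V$ is the probability measure
\[
\pi_V(\eta)\propto e^{-\beta\cH(\eta)}\,,\qquad \cH(\eta)=\sum_{x\sim y}(\eta_x-\eta_y)^2\,,
\]
on the functions $\eta:\Z^2\to\Z$ that vanish off $V$, the sum being over nearest-neighbor bonds. Write $\Lambda_L=\{1,\ldots,L\}^2$. The surface is rough for small $\beta$, by Fr\"ohlich and Spencer~\cite{FS}. For large $\beta$ it is rigid and has an infinite-volume limit $\pi$, by Brandenberger and Wayne~\cite{BW}. We put
\[ p(h)=\pi(\eta_0\geq h)\,. \]
The theorems below involve $\pi$ only through $p$, and the existence of this limit is part of Lemma~\ref{lem:domain}.

Bricmont, El-Mellouki and Fr\"ohlich~\cite{BEF} studied two questions about the rigid surface: how high is its highest point, and how far does it rise when it is required to be nonnegative? Both were settled by Lubetzky, Martinelli and Sly~\cite{LMS}, who found that high points are the tips of ``harmonic pinnacles,'' logarithmic profiles of height $h$ and radius of order $h/\log h$. Their estimates underlie the recent work of Chen and Lubetzky~\cite{CL1,CL2} on the level lines. The aim of this note is a simpler proof of their theorem on the maximum, of which we know no proof other than the original one.

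\subsection{The maximum in a box}

The following is~\cite[Theorem~1]{LMS}, with the same centering and the same error probability, and with an explicit range of $\beta$.

\begin{maintheorem}\label{thm:max}
Fix $\beta\geq3$, let $X_L=\max_{x\in\Lambda_L}\eta_x$, and let
\[ M=M(L)=\max\big\{h: p(h)\geq L^{-2}\log^5L\big\}\,.\]
Then, as $L\to\infty$, we have $M\sim\sqrt{(2\pi\beta)^{-1}\log L\log\log L}$ and
\[ \pi_{\Lambda_L}\big(X_L\notin\{M,M+1\}\big)\leq\exp\big[-(\log L)^{1/2-o(1)}\big]\,.\]
\end{maintheorem}

As in~\cite{LMS}, the maximum equals $M$ with high probability (w.h.p.) for $L$ outside a set of logarithmic density zero; see Remark~\ref{rem:one}.

\subsection{The surface above a floor}

The tools used for Theorem~\ref{thm:max} also apply to $\varpi_V=\pi_V(\,\cdot\mid\eta\geq0)$, the subject of~\cite[Theorems~2 and~3]{LMS}. An $h$-contour is a loop separating heights at least $h$ from heights below $h$, and it is negative if the lower heights are on its inner side (see \S\ref{sec:tools}). It is \emph{macroscopic} if its length is at least $\log^2L$.

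\begin{maintheorem}\label{thm:floor}
Fix $\beta\geq4$ and let $H=\max\{h:p(h)\geq L^{-1}\log^7L\}$. Then $H\sim M/\sqrt2$, and w.h.p.\ under $\varpi_{\Lambda_L}$:
\begin{enumerate}[(i)]
\item at least $(1-3e^{-4(\beta-3)})L^2$ sites have height $H$ or $H+1$;
\item for each $1\leq h\leq H$, exactly one $h$-contour has area greater than $L^2/2$, and its area is $(1-o(1))L^2$;
\item no $(H+2)$-contour and no negative contour is macroscopic.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm:floormax}
Fix $\beta\geq4$. W.h.p.\ under $\varpi_{\Lambda_L}$ we have $X_L-(H+M)\in\{0,1,2\}$.
\end{maintheorem}

\begin{remark}
In~\cite{LMS} the integer $H$ is defined by the threshold $5\beta/L$, which for exceptional $L$ makes it larger by one. Our argument does not recover that threshold, and it does not exclude further macroscopic contours in the margin of area $o(L^2)$ left by~(ii). For the emergence of a new layer and the shape of the top contours, see~\cite{CL2}.
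\end{remark}

\subsection{Ideas from the proofs}

The proof in~\cite{LMS} starts with a lower bound on the ratio $\pi(\eta_0=h)/\pi(\eta_0=h-1)$, obtained by subtracting a discrete harmonic function and comparing the remainder with an inhomogeneous DG model. That bound confines the pinnacle to a ball, where its energy is computed from the potential kernel of the random walk. An upper bound on the ratio is deduced next. Finally, the estimates are transferred to a box by the decay of correlations from~\cite{BW}, with a separate argument near the boundary. We replace these steps by three observations.

First, a site of height $h$ is surrounded by $h$ contours, each seen from it under a total angle of at least $2\pi$. Pairing the contours with these angles and completing the square on each bond bounds their energy from below, as in Thomson's principle for electrical networks. Since the number of contours crossing a bond is an \emph{integer}, the bonds seen under a small angle drop out of the estimate. This produces the radius $h/\log h$ and the constant $2\pi\beta$ together, with no need to confine the pinnacle first.

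Second, the law of $\eta_0$ is log-concave. This is known (Sheffield~\cite[\S8.2]{Sh}) and follows at once from monotonicity. It lets us differentiate the large deviation rate, which gives both bounds on the ratio, with the sharp constant.

Third, $\pi_V(\eta_x\geq h)$ is increasing in $V$ up to a factor of $2$. This takes the place of both the decay of correlations and the boundary analysis. It is a case of the sublattice monotonicity of Regev and Stephens-Davidowitz~\cite{RS}, whose short proof we reproduce. Their inequalities were applied to height functions in~\cite{AHPS}; the absolute-value FKG inequality of Lammers and Ott~\cite{LO} would serve equally well here.

We take from~\cite{LMS} the logarithmic test profile, the definition of $M$, and the plan of combining a union bound with many separated trials. Above a floor, the surface is grown there one level at a time. We reach level $H$ in one step, using the square-root trick from percolation (see~\cite{Gr}).

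\subsection{Organization}
Section~\ref{sec:ld} contains the whole proof of Theorem~\ref{thm:max}. Theorems~\ref{thm:floor} and~\ref{thm:floormax} are deduced in Section~\ref{sec:floor}.

\section{Large deviations and proof of Theorem~\ref{thm:max}}\label{sec:ld}

Throughout, $\beta\geq3$ is fixed and implicit constants may depend on it. We write $B_r(x)$ for the sites within $\ell^\infty$-distance $r$ of $x$, and $B_r=B_r(0)$.

\begin{theorem}\label{thm:ld}
Let $R=h/\log h$. As $h\to\infty$,
\begin{align}
\pi(\eta_0=h)&=\exp\Big[-2\pi\beta\frac{h^2}{\log R}+O(R^2)\Big]\,,\label{eq:ld}\\
\frac{\pi(\eta_0=h)}{\pi(\eta_0=h-1)}&=\exp\Big[-(4\pi\beta+o(1))\frac h{\log h}\Big]\,.\label{eq:ratio}
\end{align}
In particular $p(h)\sim\pi(\eta_0=h)$, so $p$ satisfies the same two estimates.
\end{theorem}

\subsection{Tools: monotonicity and contours}\label{sec:tools}

Let $\pi_V^\tau$ be the DG measure on $V$ with boundary condition $\tau$; for a constant $j$, the measure $\pi_V^j$ is $\pi_V$ shifted up by $j$. Since $\cH(\eta\vee\eta')+\cH(\eta\wedge\eta')\leq\cH(\eta)+\cH(\eta')$, the inequalities of~\cite{FKG,Ho} give two standard facts. Increasing events are positively correlated under $\pi_V^\tau$ (\emph{FKG}), and $\pi_V^\tau$ is stochastically increasing in $\tau$ (\emph{monotonicity}). Both remain true when each height is conditioned to lie in a prescribed interval.

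The dual edges separating $\{\eta\geq h\}$ from $\{\eta<h\}$ form non-crossing loops, the \emph{$h$-contours}. Corners are resolved by the usual rule, which amounts to regarding $x$ and $x+(1,1)$ as adjacent when forming clusters. Each $h$-contour is then the outer boundary of a finite cluster, either of $\{\eta\geq h\}$ (a \emph{positive} contour) or of $\{\eta<h\}$ (a \emph{negative} one). In particular, for $h\geq1$, any connected set on which $\eta\geq h$ is surrounded by a positive $h$-contour.

Write $|\gamma|$ for the length of a loop $\gamma$ and $V_\gamma$ for the set of sites it surrounds. At most $n3^n$ loops of length $n$ surround a given site $x$, and $\sum_{n\geq4}n(3e^{-2})^n<\frac14$. Hence
\begin{equation}\label{eq:entropy}
\sum_{\gamma:\ x\in V_\gamma,\ |\gamma|\geq m}e^{-b|\gamma|}\leq\tfrac14e^{-(b-2)m}\qquad(b\geq2,\ m\geq0)\,.
\end{equation}

Both parts of the next lemma are standard. The first is the Peierls estimate, in the form used in~\cite{LMS} for gradient potentials steeper than the square.

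\begin{lemma}\label{lem:shift}
Let $\Lambda$ be a square.
\begin{enumerate}[(a)]
\item Let $(\gamma_i,h_i)$ be finitely many distinct pairs of a loop and an integer, and let $n_e$ be the number of $i$ such that $\gamma_i$ crosses the bond $e$. Then
\[\pi_\Lambda(\text{each $\gamma_i$ is a positive $h_i$-contour})\leq e^{-\beta\sum_en_e^2}\leq e^{-\beta\sum_i|\gamma_i|}\,.\]
\item If $g:\Z^2\to\Z$ vanishes off $\Lambda$ and $A$ is an event with $A=-A$, then $\pi_\Lambda(A+g)\geq e^{-\beta\cH(g)}\pi_\Lambda(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\eta$ in the event and a bond $e=xy$ with $\eta_x\geq\eta_y$. Each $\gamma_i$ that crosses $e$ has $x$ inside it, and the corresponding $h_i$ are distinct integers in $(\eta_y,\eta_x]$. So $n_e\leq\eta_x-\eta_y$, and subtracting $\sum_i\ind_{V_{\gamma_i}}$ from $\eta$ reduces this gradient by $n_e$. The subtraction is injective, respects the boundary condition, and lowers $\cH$ by at least $\sum_e n_e^2$.

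(b) We have $\cH(g+\eta)+\cH(g-\eta)=2\cH(g)+2\cH(\eta)$. By convexity of the exponential, $\pi_\Lambda(g+\eta)+\pi_\Lambda(g-\eta)\geq2e^{-\beta\cH(g)}\pi_\Lambda(\eta)$. Sum over $\eta\in A$.
\end{proof}

By part~(a), \eqref{eq:entropy} and symmetry, $\pi_\Lambda(\eta_x\geq1)\leq\frac14$ and $\pi_\Lambda(\eta_x=0)\geq\frac12$ for every square $\Lambda$. The next lemma and its proof are specialized from~\cite[Theorem~2.1 and Proposition~4.3]{RS}.

\begin{lemma}\label{lem:domain}
For every $k$, the ratio $\pi_V(\eta_x=k)/\pi_V(\eta_x=0)$ is nondecreasing in the finite set $V\ni x$. Consequently the law of $\eta_x$ converges as $V\uparrow\Z^2$, to a limit that does not depend on $x$, and for $x\in V\subset W$,
\begin{equation}\label{eq:domain}
\pi_V(\eta_x\geq h)\leq2\pi_W(\eta_x\geq h)\,,\qquad\pi_V(\eta_x\geq h)\leq2p(h)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the group of integer functions vanishing off $V\setminus\{x\}$. For a finitely supported $u$ and a coset $K\in G/2G$, set
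\[ Z(u)=\sum_{a\in G}e^{-\beta\cH(u+a)}\,,\qquad F_K(u)=\sum_{a\in K}e^{-\beta\cH(u+a)/2}\,.\]
The map $(a,b)\mapsto(a+b,a-b)$ is a bijection from $G^2$ onto the pairs that are congruent modulo $2G$, so the parallelogram law gives
\[Z(u)Z(w)=\sum_KF_K(u+w)F_K(u-w)\,.\]
The case $w=0$ reads $Z(u)Z(0)=\sum_KF_K(u)^2$. Therefore, by $st\leq\frac12(s^2+t^2)$,
\[ Z(u)Z(w)\leq\tfrac12Z(0)\big[Z(u+w)+Z(u-w)\big]\,.\]
Taking $u=k\ind_{\{x\}}$ and summing over all integer $w$ supported on $W\setminus V$, we get
\[\frac{\pi_V(\eta_x=k)}{\pi_V(\eta_x=0)}=\frac{Z(u)}{Z(0)}\leq\frac{\sum_wZ(u+w)}{\sum_wZ(w)}=\frac{\pi_W(\eta_x=k)}{\pi_W(\eta_x=0)}\,.\]
The sum of the right side over $k$ is $1/\pi_W(\eta_x=0)$. It is at most $2$ for squares, and hence for every $W$. Summing over $k\geq h$ now gives the first bound in~\eqref{eq:domain}, and the rest follows by monotone convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ld}, Eq.~\eqref{eq:ld}}

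For a bond $e=xy$, let $\theta_e$ be the angle that its dual edge subtends at the origin, and let $\rho_e=\big|\log^+|x|-\log^+|y|\big|$. If $x\neq0$ and $y-x$ is the $i$th unit vector, then both $\theta_e$ and $\rho_e$ equal $|x_i|/|x|^2+O(|x|^{-2})$, by Taylor's formula for $\arg x$ and $\log|x|$. The squares for $i=1,2$ add up to $|x|^{-2}+O(|x|^{-3})$. So for $a\in\{\theta,\rho\}$ and fixed $C$, the sum of $a_e^2$ over the bonds of $B_{CR}$ is $2\pi\log R+O(1)$, and the sum of $a_e$ is $O(R)$. It follows that
\begin{equation}\label{eq:sum}
\sum_{e\subset B_{CR}}(\lambda a_e+2)^2=2\pi\lambda^2\log R+O(R^2)\qquad\text{whenever }0\leq\lambda=O(R)\,.
\end{equation}
We bound the probabilities in a square $\Lambda\supset B_R$, uniformly in $\Lambda$.

\smallskip\noindent\emph{Lower bound.}
Let $g_x=\lfloor h(1-\log^+|x|/\log R)\rfloor\vee0$. Then $g_0=h$, the function $g$ vanishes off $B_R$, and its gradient along $e$ is at most $(h/\log R)\rho_e+1$ in absolute value. By~\eqref{eq:sum}, $\cH(g)\leq2\pi h^2/\log R+O(R^2)$. Lemma~\ref{lem:shift}(b) with $A=\{\eta_0=0\}$ gives $\pi_\Lambda(\eta_0=h)\geq\frac12e^{-\beta\cH(g)}$, as required.

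\smallskip\noindent\emph{Upper bound.}
If $\eta_0\geq h$, then for each $k=1,\ldots,h$ some positive $k$-contour $\gamma_k$ surrounds the origin. By Lemma~\ref{lem:shift}(a),
\begin{equation}\label{eq:peierls}
\pi_\Lambda(\eta_0\geq h)\leq\sum_{\gamma_1,\ldots,\gamma_h}e^{-\beta\sum_en_e^2}\,,
\end{equation}
where the sum is over all $h$-tuples of loops around the origin. For any such tuple,
\[\sum_e\theta_en_e\geq2\pi h\qquad\text{and}\qquad\sum_en_e=\sum_k|\gamma_k|\,.\]
Put $\lambda=2\beta h/\log R=O(R)$ and consider the quantity $(\lambda\theta_e+2)n_e-\beta n_e^2$. It never exceeds $(\lambda\theta_e+2)^2/(4\beta)$. Moreover, it is nonpositive when $\lambda\theta_e\leq1$, because $\beta\geq3$ and the integer $n_e$ satisfies $n_e\leq n_e^2$. For a suitable $C$, this covers all the bonds not contained in $B_{CR}$. Summing over $e$ and using~\eqref{eq:sum},
\[2\pi\lambda h+2\sum_k|\gamma_k|-\beta\sum_en_e^2\leq\frac{2\pi\lambda^2\log R}{4\beta}+O(R^2)\,.\]
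With our choice of $\lambda$, this says that
\[\beta\sum_en_e^2\geq2\pi\beta\frac{h^2}{\log R}-O(R^2)+2\sum_k|\gamma_k|\,.\]
Substitute this into~\eqref{eq:peierls}. The remaining sum of $\prod_ke^{-2|\gamma_k|}$ is at most $4^{-h}$ by~\eqref{eq:entropy}, and letting $\Lambda\uparrow\Z^2$ finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:ld}, Eq.~\eqref{eq:ratio}}

Condition on $\eta_0\in\{k,k+1\}$ and raise the boundary condition from $0$ to $1$. By monotonicity,
\[\frac{\pi_\Lambda(\eta_0=k+1)}{\pi_\Lambda(\eta_0=k)}\leq\frac{\pi^1_\Lambda(\eta_0=k+1)}{\pi^1_\Lambda(\eta_0=k)}=\frac{\pi_\Lambda(\eta_0=k)}{\pi_\Lambda(\eta_0=k-1)}\,.\]
Thus $\psi(k)=-\log\pi(\eta_0=k)$ is convex. For fixed $\epsilon\in(0,1)$ and $m=\lceil\epsilon h\rceil$, we get
\[\frac{\psi(h)-\psi(h-m)}m\leq\psi(h)-\psi(h-1)\leq\frac{\psi(h+m)-\psi(h)}m\,.\]
By~\eqref{eq:ld} we have $\psi(h)\sim2\pi\beta h^2/\log h$, so the two outer terms are asymptotic to $2\pi\beta(2\mp\epsilon)h/\log h$. Now let $\epsilon\downarrow0$.\qed

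\subsection{Separated trials}\label{sec:trials}

From now on $L$ is large and $r=\lceil\log^2L\rceil$. Let $\eta\sim\pi_\Lambda$, and let $U\subset\Lambda$ and $j\geq0$. To \emph{explore $U$ at level $j$}, reveal the heights off $U$, and keep revealing the neighbors of every revealed site whose height exceeds $j$. Let $D\subset U$ be the set of sites that are never revealed. Then:
\begin{enumerate}
\item[(D1)] The event $\{D=V\}$ depends only on the heights off $V$, and it forces $\eta\leq j$ on the outer boundary of $V$. Given this event, the heights in $V$ are therefore stochastically dominated by $\pi_V^j$.
\item[(D2)] If $y\in U\setminus D$, a path of heights exceeding $j$ joins $U^c$ to a neighbor of $y$. If also $B_r(y)\subset U$, the path has diameter at least $r$, so that neighbor is surrounded by a macroscopic positive $(j+1)$-contour.
\end{enumerate}
Let $Y_k$ be the number of sites that are surrounded by a macroscopic positive $k$-contour. Theorem~\ref{thm:max} needs the following only for $\ell=L$ and $j=0$.

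\begin{proposition}\label{prop:trials}
Let $\sqrt L\leq\ell\leq L$ and $N=\ell^2/(50r^2)$. If $j\geq0$, $h\geq1$ and $p(h)\geq L^{-2}$, then
\[\pi_{\Lambda_\ell}\big(\eta>j-h\text{ on }\Lambda_\ell\,,\ Y_{j+1}\leq N\big)\leq e^{-Np(h)/8}\,.\]
\end{proposition}

\begin{proof}
First explore $B_r$ at level $0$ inside a large square $\Lambda$. By (D2), Lemma~\ref{lem:shift}(a) and~\eqref{eq:entropy}, we have $\pi_\Lambda(0\notin D)\leq e^{-r}$. By (D1) and~\eqref{eq:domain},
\[\pi_\Lambda(\eta_0\geq h)\leq e^{-r}+2\pi_{B_r}(\eta_0\geq h)\,.\]
Let $\Lambda\uparrow\Z^2$. As $e^{-r}\leq p(h)/2$, one more use of~\eqref{eq:domain} gives
\begin{equation}\label{eq:local}
\pi_V(\eta_x\geq h)\geq p(h)/8\qquad\text{whenever }V\supset B_r(x)\,.
\end{equation}

Now pack at least $2N$ boxes $B_{2r}(x_i)$ into $\Lambda_\ell$, pairwise disjoint and non-adjacent, and explore their union at level $j$. Call $i$ \emph{good} if $B_r(x_i)\subset D$. By (D2), the box of any other index contains a site counted by $Y_{j+1}$. So $Y_{j+1}\leq N$ implies that at least $N$ indices are good. Condition on a value $V$ of $D$ with this property. The measure $\pi_V^j$ is a product over the boxes, and under it each good $i$ has $\eta_{x_i}\leq j-h$ with probability at least $p(h)/8$, by~\eqref{eq:local} and symmetry. By (D1), the conditional probability that $\eta_{x_i}>j-h$ for all good $i$ is at most $(1-p(h)/8)^N$.
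\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}}

By Theorem~\ref{thm:ld} we have $2\pi\beta M^2/\log M\sim2\log L$. Hence $\log M\sim\frac12\log\log L$, and $M$ has the stated asymptotics.

Since $p(M+1)<L^{-2}\log^5L$, a union bound with~\eqref{eq:domain} and~\eqref{eq:ratio} gives
\begin{equation}\label{eq:union}
\pi_{\Lambda_L}(X_L\geq M+2)\leq2L^2p(M+2)\leq\exp\big[-(\log L)^{1/2-o(1)}\big]\,.
\end{equation}
In the other direction, $\pi_{\Lambda_L}(Y_1>0)\leq L^2e^{-r}$ by Lemma~\ref{lem:shift}(a) and~\eqref{eq:entropy}. Apply Proposition~\ref{prop:trials} with $\ell=L$, $j=0$ and $h=M$. By symmetry,
\[\pi_{\Lambda_L}(X_L<M)=\pi_{\Lambda_L}(\eta>-M\text{ on }\Lambda_L)\leq L^2e^{-r}+\exp\Big[-\frac{\log^5L}{400r^2}\Big]\leq L^{-c}\]
for some $c>0$. This completes the proof.\qed

\begin{remark}\label{rem:one}
If $L^2p(M+1)\leq1/\log L$, the same union bound shows that $X_L=M$ w.h.p. Every other $L\leq n$ satisfies $1/\log n<L^2p(h)<\log^5n$ for some $h\leq(\log n)^{1/2+o(1)}$. Each such $h$ contributes $O(\log\log n)$ to the sum of $1/L$, so these $L$ have logarithmic density zero.
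\end{remark}

\section{Entropic repulsion: proofs of Theorems~\ref{thm:floor} and~\ref{thm:floormax}}\label{sec:floor}

In this section $\beta\geq4$ and $\Lambda=\Lambda_L$. Theorem~\ref{thm:ld} gives $H\sim M/\sqrt2$ and $p(H+2)=o(1/L)$.

\subsection{Tools for contours above a floor}

The first lemma follows~\cite[Proposition~2.7]{CLMST} and its counterpart in~\cite{LMS}. Thanks to~\eqref{eq:domain}, sites near the contours need no separate treatment.

\begin{lemma}\label{lem:floor}
Let $\gamma_i$ be loops with disjoint interiors and total length $m$. Under $\varpi_\Lambda$, they are all negative contours with probability at most $e^{-\beta m}$, and all positive $(H+2)$-contours with probability at most $e^{-(\beta-1)m}$.
\end{lemma}

\begin{proof}
On either event no bond is crossed by two of the loops, so we may assume that $U=\bigcup_iV_{\gamma_i}$ is a subset of $\Lambda$ with $m$ boundary bonds. On the first event, adding $\ind_U$ lowers $\cH$ by at least $m$ and respects the floor, which gives the first bound.

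The second event implies the event $\cC$ that $\eta_x\geq H+2>\eta_y$ for all bonds $xy$ with $x\in U$ and $y\notin U$. Subtracting $\ind_U$ shows that $\varpi_\Lambda(\cC,\ \eta\geq1\text{ on }U)\leq e^{-\beta m}$. Let $V$ be the set of sites of $U$ with no neighbor outside $U$. Then $\cC$ depends only on the heights off $V$, and forces $\eta\geq H+2$ on $U\setminus V$. By monotonicity, FKG and~\eqref{eq:domain},
\[\varpi_\Lambda(\eta\geq1\text{ on }U\mid\cC)\geq\pi_V^{H+2}(\eta\geq1\text{ on }V)\geq\big(1-2p(H+2)\big)^{|U|}\geq e^{-m}\,,\]
where the last step uses $|U|\leq Lm$.
\end{proof}

We will also use an exponential moment bound. Let $\cF$ be a random finite family of loops that contains any given family $\Gamma$ with probability at most $\prod_{\gamma\in\Gamma}e^{-b|\gamma|}$. For $f\geq0$, expanding $\prod_{\gamma\in\cF}(1+(e^{f(\gamma)}-1))$ gives
\begin{equation}\label{eq:moment}
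\E\exp\Big[\sum_{\gamma\in\cF}f(\gamma)\Big]\leq\exp\Big[\sum_\gamma(e^{f(\gamma)}-1)e^{-b|\gamma|}\Big]\,.
\end{equation}
In our applications the last sum is over loops with $V_\gamma\subset\Lambda$.

\subsection{Reaching level $H$}

Let $P$ be the set of sites surrounded by a positive $H$-contour. It is the complement of the infinite cluster of $\{\eta<H\}$, so it increases with $\eta$, and any connected subset of $P$ lies inside a single positive $H$-contour.

\begin{proposition}\label{prop:plateau}
Let $\ell=\lfloor L/\log L\rfloor$. W.h.p.\ under $\varpi_\Lambda$, the set $P$ contains every $x$ with $B_\ell(x)\subset\Lambda$.
\end{proposition}

\begin{proof}
We first work in $\Lambda_\ell$. As in~\eqref{eq:union}, the event $A=\{\max|\eta|\leq M+1\}$ has $\pi_{\Lambda_\ell}(A)\geq\frac12$. Lemma~\ref{lem:shift}(b) with $g=(M+1)\ind_{\Lambda_\ell}$ then gives
\begin{equation}\label{eq:positive}
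\pi_{\Lambda_\ell}(\eta\geq0)\geq\tfrac12e^{-4\beta\ell(M+1)^2}=e^{-O(L\log\log L)}\,.
\end{equation}
Let $T$ be the total length of the macroscopic positive $H$-contours. By Lemma~\ref{lem:shift}(a), \eqref{eq:moment} and~\eqref{eq:entropy}, we have $\E e^T\leq\exp[L^2e^{-(\beta-3)r}]\leq2$ under $\pi_{\Lambda_\ell}$.

Set $s=\lceil L^{2/3}\rceil$ and $S=\Lambda_\ell\cap s\Z^2$, so that $1\leq|S|\leq L^{2/3}$. A loop $\gamma$ that surrounds no point of $s\Z^2$ has $|V_\gamma|=O(s|\gamma|)$. Indeed, if $|\gamma|\leq s$ then $|V_\gamma|\leq|\gamma|^2\leq s|\gamma|$. Otherwise, cut $\gamma$ into $O(|\gamma|/s)$ arcs of length at most $s$, and note that every site of $V_\gamma$ is within distance $s$ of one of them.

Thus $S\cap P=\emptyset$ and $T\leq L^{5/4}$ together imply $Y_H=O(L^{23/12})$, which is less than $N=\ell^2/(50r^2)$. Proposition~\ref{prop:trials} with $j=H-1$ and $h=H$ yields
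\[\pi_{\Lambda_\ell}(\eta\geq0,\ S\cap P=\emptyset)\leq2e^{-L^{5/4}}+e^{-Np(H)/8}\leq e^{-cL\log L}\,.\]
Dividing by~\eqref{eq:positive} and using FKG,
\[\prod_{x\in S}\varpi_{\Lambda_\ell}(x\notin P)\leq\varpi_{\Lambda_\ell}(S\cap P=\emptyset)\leq e^{-L}\,.\]
So some $x_0\in S$ satisfies $\varpi_{\Lambda_\ell}(x_0\notin P)\leq e^{-L^{1/3}}$.

If $B_\ell(x)\subset\Lambda$, then $\Lambda'=\Lambda_\ell+x-x_0$ lies in $\Lambda$. By monotonicity $\varpi_\Lambda$ dominates $\varpi_{\Lambda'}$, since its heights off $\Lambda'$ are nonnegative. Hence $\varpi_\Lambda(x\notin P)\leq e^{-L^{1/3}}$, and a union bound over $x$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:floor}}

By Lemma~\ref{lem:floor} and~\eqref{eq:entropy}, part~(iii) fails with probability at most $L^2e^{-r}$.

By Proposition~\ref{prop:plateau}, w.h.p.\ some positive $H$-contour has area $(1-o(1))L^2$. For $1\leq h\leq H$, its cluster lies in a finite cluster of $\{\eta\geq h\}$, whose outer boundary encloses at least the same area. Two $h$-contours of area greater than $L^2/2$ would be nested, and then one of them, or a contour between them, would be negative, contrary to~(iii). This proves~(ii).

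For~(i), put $\delta=e^{-4(\beta-3)}$. Let $\cF$ be the family of outermost positive $(H+2)$-contours, or the family of outermost negative $H$-contours, with its macroscopic members removed. By Lemma~\ref{lem:floor}, we may apply~\eqref{eq:moment} with $b=\beta-1$ and $f(\gamma)=r^{-2}|V_\gamma|\ind_{\{|\gamma|<r\}}\leq1$. Since $e^f-1\leq2f$, the bound~\eqref{eq:entropy} with $m=4$ gives
\[\E\exp\Big[r^{-2}\sum_{\gamma\in\cF}|V_\gamma|\Big]\leq\exp\Big[2r^{-2}\sum_{x\in\Lambda}\ \sum_{\gamma:\,x\in V_\gamma}e^{-(\beta-1)|\gamma|}\Big]\leq\exp\Big[\frac{\delta L^2}{2r^2}\Big]\,.\]
So w.h.p.\ each of the two families encloses at most $\delta L^2$ sites. Given~(iii), every site of $P$ that is enclosed by neither has height $H$ or $H+1$. As $|P|=(1-o(1))L^2$, part~(i) follows.\qed

\subsection{Proof of Theorem~\ref{thm:floormax}}

Let $\cG$ be the event that Theorem~\ref{thm:floor}(iii) and the conclusion of Proposition~\ref{prop:plateau} both hold, so that $\varpi_\Lambda(\cG)\to1$.

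For the upper bound, fix $x\in\Lambda$ and explore $B_r(x)\cap\Lambda$ at level $H+1$. On $\cG$ we have $x\in D$, since a path as in (D2) must start in $\Lambda$, and hence outside $B_r(x)$. Given $D=V\ni x$, the heights in $V$ are dominated by $\pi_V^{H+1}(\,\cdot\mid\eta\geq0)$. By~\eqref{eq:domain}, the event conditioned on has probability at least $1-2|B_r|\,p(H+2)\geq\frac12$. Therefore
\[\varpi_\Lambda(\eta_x\geq H+M+3,\ \cG)\leq4p(M+2)\,,\]
and the sum of this over $x$ is $o(1)$ by~\eqref{eq:union}.

For the lower bound, pack at least $cL^2/r^2$ boxes $B_{2r}(x_i)$ into the central square of side $L/2$, as in the proof of Proposition~\ref{prop:trials}. Explore their union, this time revealing the neighbors of the sites of height \emph{less than} $H$. On $\cG$, a path of such sites that meets the central square is surrounded by a negative $H$-contour, and so has diameter less than $r$. Thus every index is good. Given a value $V$ of $D$ for which this is so, the heights in $V$ dominate $\pi_V^H$, by monotonicity and FKG. By~\eqref{eq:local},
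\[\varpi_\Lambda(X_L<H+M,\ \cG)\leq\big(1-p(M)/8\big)^{cL^2/r^2}=o(1)\,,\]
which completes the proof.\qed

\end{document}
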